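\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RR}{\mathbb R}
\begin{document}

\begin{center}
{\Large\bf Conditionally Integrable Population Systems\\ with Prescribed Reaction Terms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When its flux potentials and reaction terms obey a certain constraint, a reaction-diffusion system has a nonclassical symmetry that reduces it to the linear Helmholtz equation. Broadbridge, Cherniha and Goard left open how to construct the diffusion matrix from given reactions. We solve this problem by a convergent iteration, for any number of species and any smooth kinetics with an equilibrium, on any bounded range of densities. The resulting systems are parabolic, and their exact solutions satisfy zero-flux or Dirichlet conditions on the whole boundary of any smooth bounded domain. For two species we determine when the solutions can be time-periodic. For Lotka-Volterra competition we construct the diffusion matrix on the entire positive quadrant, under a sharp condition. For Lotka-Volterra predation, such a global matrix exists if and only if the prey is self-limited.
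\end{abstract}
Keywords: reaction-diffusion systems, cross-diffusion, Lotka-Volterra, nonclassical symmetries, conditional integrability.

\section{Introduction}

Interacting populations that disperse in response to one another are commonly modelled by
\begin{equation}\label{pde}
\frac{\partial\theta}{\partial t}=\nabla^2\mu(\theta)+R(\theta),\qquad \theta\in\RR^n,\quad x\in\RR^N .
\end{equation}
Here $\mu$ is the vector of flux potentials, and its Jacobian $D=\mu'$ is the diffusion matrix. Exact solutions are scarce, and most are confined to one space dimension. The diffusive Lotka-Volterra system is reviewed in \cite{CD}. Recent results for variable diffusivities include \cite{CDK,CK}.

Nonclassical symmetries \cite{BC} give access to higher dimensions. Goard and Broadbridge \cite{GB} found scalar equations for which $\mu=e^{At}F(x)$ is a solution whenever $F$ solves a Helmholtz equation. Broadbridge, Cherniha and Goard \cite{BCG} extended this to systems. If constant matrices $A$ and $M$ commute and
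\begin{equation}\label{bcg}
R=D^{-1}A\mu+M\mu ,
\end{equation}
then (\ref{pde}) is compatible with $\mu_t=A\mu$ and reduces to $\nabla^2F+MF=0$.

In \cite{BCG} the potentials are chosen first and $R$ is read off from (\ref{bcg}). The kinetics obtained there resemble those of Lotka and Volterra but contain square roots. The diffusion matrices have zero trace at the coexistence state, so they are not parabolic there. The boundary-value problems need specially imposed time-dependent data on one side. That paper ends with two open problems: to meet standard conditions on the whole boundary, and to construct a partner diffusion matrix for imposed reactions.

The closest earlier results on the second problem are scalar. Broadbridge, Bradshaw-Hajek and Triadis \cite{BBT} obtained $D$ from a contraction map for Arrhenius and similar reactions, and examined the stability of the exact solution under small perturbations. Quadratic and cubic reactions were treated in \cite{BB}. That iteration divides by $R-M\mu$, an operation that has no meaning for vectors.

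We work instead with the inverse of the map $\mu$. It satisfies an invariance equation of a kind familiar in control theory \cite{IB,KK}, to which the classical Lyapunov-Perron method and stable manifold theorem \cite{Ch} apply. The main task is then to decide whether the solution is invertible and gives a parabolic system.

In Section 2, both open problems are solved for arbitrary kinetics. We also give conditions under which the exact solutions attract all other global solutions of the Dirichlet problem. In Section 3, time-periodic solutions with zero boundary flux are characterised for two species. In Section 4, the bound on the densities is removed for competition, mutualism and logistic predation, and its removal is shown to be impossible for the classical predator-prey kinetics. The conclusion lists what remains open.

\section{Coupled equations with prescribed reactions}

Throughout, smooth means $C^\infty$, and $M=\kappa I$ with $\kappa>0$. This $M$ commutes with every $A$. Any other invertible $M$ in (\ref{bcg}) is brought to this form by the replacement $\mu\to M\mu/\kappa$. We call $\mu$ a \emph{partner} of $R$ if, for some constant matrix $A$,
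\begin{equation}\label{con}
D(\theta)\,[R(\theta)-\kappa\mu(\theta)]=A\mu(\theta).
\end{equation}
A partner is \emph{parabolic} if the eigenvalues of $D$ have positive real parts everywhere. If $\mu(k)=0$ and $D(k)$ is invertible, then $R(k)=0$, and differentiation of (\ref{con}) gives
\begin{equation}\label{lin}
A=D(k)\,[J-\kappa D(k)]\,D(k)^{-1},\qquad J=R'(k).
\end{equation}

A diffeomorphism $\mu$ is a partner exactly when its inverse $\theta=\Theta(m)$ satisfies
\begin{equation}\label{inv}
\Theta'(m)Am=R(\Theta(m))-\kappa m .
\end{equation}
Equivalently, $y(t)=\Theta(e^{At}m)$ solves
\begin{equation}\label{ode}
\frac{dy}{dt}=R(y)-\kappa e^{At}m .
\end{equation}
In that case (\ref{pde}) has the exact solutions
\begin{equation}\label{sol}
\theta=\Theta\big(e^{At}F(x)\big),\qquad \nabla^2F+\kappa F=0,
\end{equation}
because $\nabla^2\mu=-\kappa e^{At}F$. For any solution of (\ref{inv}), invertible or not, differentiation of (\ref{ode}) with respect to $m$ shows that $P=\Theta'(e^{At}m)$ satisfies
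\begin{equation}\label{P}
\frac{dP}{dt}=R'P-PA-\kappa I .
\end{equation}
Where $P$ is invertible, $D=P^{-1}$.

\subsection{Construction of the diffusion matrix}

\begin{theorem}\label{t1}
Let $R(k+y)=Ky+G(y)$ on $\RR^n$, where $K$ is a constant matrix and $G$ is smooth, with $G(0)=0$ and $\|G'\|\le L$. Let $D_*$ be invertible and put $B=K-\kappa D_*$. Suppose that $\|e^{Bt}\|\le e^{-\nu t}$ for $t\ge0$, with $\nu\ge0$, and that
$$q=L\int_0^\infty\|e^{-Kt}\|e^{-\nu t}\,dt<\tfrac12 ,$$
the integral being finite. Then the iterates
\begin{equation}\label{iter}
\Psi_0(z)=z,\qquad \Psi_{j+1}(z)=z-\int_0^\infty e^{-Kt}G\big(\Psi_j(e^{Bt}z)\big)\,dt
\end{equation}
converge to a smooth diffeomorphism $\Psi$ of $\RR^n$, with
$$|\Psi_j(z)-\Psi(z)|\le \frac{q^{j+1}}{1-q}|z|,\qquad \|\Psi'-I\|\le\frac q{1-q}.$$
The map $\mu(\theta)=D_*\Psi^{-1}(\theta-k)$ is a partner of $R$ with $A=D_*BD_*^{-1}$, and
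$$\|D(\theta)-D_*\|\le\frac{q}{1-2q}\|D_*\|\quad\text{for all }\theta .$$
\end{theorem}

\begin{proof}
Consider continuous functions $y:[0,\infty)\to\RR^n$ with finite norm $\sup e^{\nu t}|y(t)|$. On this space the map
$$(T_zy)(t)=e^{Bt}z-\int_0^\infty e^{-K\tau}G(y(t+\tau))\,d\tau$$
is a contraction with constant $q$. It is smooth in $(z,y)$, because $\nu\ge0$ makes the functions $y$ bounded. By the uniform contraction theorem, its fixed point $y_z$ is smooth in $z$. Put $\Psi(z)=y_z(0)$.

The translate $y_z(t+\cdot)$ is the fixed point for $e^{Bt}z$, so $y_z(t)=\Psi(e^{Bt}z)$. The Picard iterates starting from $e^{Bt}z$ are $\Psi_j(e^{Bt}z)$, and this gives the error bound. Since $\|y_z-y_{\bar z}\|\le|z-\bar z|/(1-q)$, the map $\Psi-\mathrm{id}$ has Lipschitz constant at most $q/(1-q)<1$. Hence $\Psi$ is a diffeomorphism and $\|(\Psi')^{-1}-I\|\le q/(1-2q)$.

Finally, differentiating $y=T_zy$ gives
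$$\frac{dy}{dt}=Be^{Bt}z+G(y)+K(y-e^{Bt}z)=R(k+y)-\kappa D_*e^{Bt}z .$$
This is (\ref{ode}) for $k+y$, with $m=D_*z$.
\end{proof}

\begin{corollary}\label{c1}
Let $R$ be smooth on $\RR^n$ with $R(k)=0$. Let $D_*$ be any matrix whose eigenvalues have positive real parts.

(a) Let $S\subset\RR^n$ be bounded. For all sufficiently large $\kappa$, $R$ has a parabolic partner on a neighbourhood $U$ of $S\cup\{k\}$, with $A=-\kappa D_*$ and $D=D_*+O(1/\kappa)$ uniformly on $U$. If $R$ has global Lipschitz constant $L$ and $D_*=dI$, then $\kappa d>2L$ suffices, with $U=\RR^n$.

(b) Let $\kappa>0$. Suppose that the real parts of the eigenvalues of $J-\kappa D_*$ are all negative and smaller than all those of $J$. Then $R$ has a parabolic partner on a neighbourhood $U$ of $k$, with $D(k)=D_*$.

In both cases $\mu$ is a diffeomorphism, $\mu(k)=0$, and $e^{At}\mu(U)\subset\mu(U)$ for $t\geq0$.
\end{corollary}

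\begin{proof}
(a) Choose an inner product with $\langle D_*y,y\rangle\ge d|y|^2$, $d>0$. Let $S$ lie in the ball $|\theta-k|<\rho$. Multiply $R$ by a compactly supported cut-off function equal to one on the concentric ball of radius $3\rho$. Apply Theorem~\ref{t1} with $K=0$ and $\nu=\kappa d$, so that $q=L/(\kappa d)$.

For $q\le1/3$ we have $|z|/2\le|\Psi(z)|\le3|z|/2$. Thus $U=k+\Psi(\{|z|<2\rho\})$ contains $S$ and lies where $R$ is unaltered. The bound on $D-D_*$ gives parabolicity for large $\kappa$. If $R$ is globally Lipschitz, no cut-off is needed. If also $D_*=dI$, then $D=d(\Psi')^{-1}$ is uniformly positive definite as soon as $q<1/2$.

(b) Take $K=J$. Choose $\nu>0$ so that $-\nu$ strictly separates the real parts of the two spectra, and choose a norm with $\|e^{Bt}\|\le e^{-\nu t}$. Cutting off $R(k+y)-Jy$ at radius $\rho$ gives $L=O(\rho)$, so $q<1/2$ for small $\rho$. Since $G'(0)=0$, we have $\Psi'(0)=I$. Let $U$ be the image of a small ball under $k+\Psi$.
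\end{proof}

The scaling $\mu\to\sigma\mu$, $\kappa\to\kappa/\sigma$ preserves (\ref{con}). Hence in (a) one may equally fix $\kappa$ and take the diffusion strong.

Now let $\Omega\subset\RR^N$ be any smooth bounded domain. Let $\kappa$ be an eigenvalue of $-\nabla^2$ on $\Omega$, and let $F$ be a vector of corresponding eigenfunctions with values in $\mu(U)$. Then (\ref{sol}) exists for all $t\geq0$. With Neumann eigenfunctions, every species has zero flux across all of $\partial\Omega$. With Dirichlet eigenfunctions, $\theta=k$ on all of $\partial\Omega$.

\subsection{The exact solutions as attractors}

Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $\Omega$, with orthonormal eigenfunctions $\phi_j$. The next result needs no assumption that the solution starts near the exact family.

\begin{theorem}\label{t2}
Let $\kappa=\lambda_1$, and let $\mu$ be a smooth partner on $U$ with $\mu(k)=0$ and $D$ bounded. Suppose that, in some inner product,
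$$\langle Dy,y\rangle\ge d|y|^2,\qquad -\bar a|y|^2\le\langle Ay,y\rangle\le-a|y|^2,$$
where $d>0$, $a\ge0$ and $\gamma:=a+d(\lambda_2-\lambda_1)>\bar a$. Let $\theta$ be any smooth solution of (\ref{pde}) on $\overline\Omega\times[0,\infty)$, with values in $U$ and $\theta=k$ on $\partial\Omega$. Then there are $\xi\in\RR^n$ and $C$ such that
$$\|\mu(\theta)-e^{At}\xi\phi_1\|_{H^1(\Omega)}\le Ce^{-\gamma t}.$$
\end{theorem}

\begin{proof}
Write $m=\mu(\theta)=\sum m_j(t)\phi_j$ and $z=\nabla^2m+\kappa m$. By (\ref{con}), $m_t=Dz+Am$. Put
$$E=\int_\Omega\big(|\nabla m|^2-\kappa|m|^2\big)=\sum(\lambda_j-\lambda_1)|m_j|^2 .$$
Then
$$\frac{dE}{dt}=-2\int_\Omega\langle z,Dz\rangle+2\sum(\lambda_j-\lambda_1)\langle m_j,Am_j\rangle\le-2d\|z\|_{L^2}^2-2aE .$$
Since $\|z\|_{L^2}^2\ge(\lambda_2-\lambda_1)E$, it follows that $E\le E(0)e^{-2\gamma t}$. This bounds $m-m_1\phi_1$ in $H^1$.

The same inequality gives $2d\int_t^{t+1}\|z\|_{L^2}^2\le E(t)$. Thus $dm_1/dt=Am_1+f$ with $\int_t^{t+1}|f|\le Ce^{-\gamma t}$. Also $\|e^{-A\tau}\|\le e^{\bar a\tau}$ for $\tau\geq0$, and $\bar a<\gamma$. Therefore $\xi=m_1(0)+\int_0^\infty e^{-A\tau}f(\tau)\,d\tau$ is well defined, and $|m_1-e^{At}\xi|\le Ce^{-\gamma t}$.
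\end{proof}

A nonzero $e^{At}\xi$ decays no faster than $e^{-\bar at}$, so the error is of higher order. The hypotheses hold in Corollary~\ref{c1}(a) when $D_*$ is a multiple of $I$, since then $a=\bar a$.

\section{Oscillatory predator-prey dynamics in a closed habitat}

Let $u$ and $v$ be the densities of prey and predators, with Lotka-Volterra kinetics
\begin{equation}\label{pp}
R=\big(u(\alpha-cu-v),\ v(u-\beta)\big),\qquad \alpha,\beta>0,\quad c\ge0 .
\end{equation}
For $c=0$ the coexistence state is $k=(\beta,\alpha)$, and $J$ has eigenvalues $\pm i\sqrt{\alpha\beta}$. Corollary~\ref{c1}(b) applies with $D_*=dI$ for every $d>0$ and every $\kappa>0$. It gives the exact damped oscillations
$$\theta=\Theta\big(e^{-\kappa dt}e^{Jt}F(x)\big),$$
with zero flux on $\partial\Omega$ when $F$ is a small Neumann eigenfunction.

Undamped oscillations require $A$ to have eigenvalues $\pm i\omega$. A real $2\times2$ matrix $M$ that commutes with such an $A$ is a linear combination of $I$ and $A$. A nonconstant Neumann solution $F$ exists only if $M$ has a positive eigenvalue. So the choice $M=\kappa I$, $\kappa>0$, is forced here.

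\begin{theorem}\label{t3}
Let $n=2$ and $\kappa>0$, and let $R$ be smooth with $R(k)=0$ and $\det J\ne0$. There is a parabolic partner near $k$, with $\mu(k)=0$ and with $A$ having nonzero imaginary eigenvalues, if and only if $\tr J>0$.
\end{theorem}

\begin{proof}
If such a partner exists, then $\tr A=0$, and (\ref{lin}) gives $\tr J=\kappa\tr D(k)>0$.

Conversely, let $\tr J>0$ and $B=\left(\begin{smallmatrix}0&\omega\\-\omega&0\end{smallmatrix}\right)$. For large $\omega$, the matrix $D_*=(J-B)/\kappa$ has positive trace and determinant. Put $A=D_*BD_*^{-1}$ and $T=2\pi/\omega$.

No eigenvalue of $J$ lies on the imaginary axis, so $I-e^{JT}$ is invertible. We apply the implicit function theorem to the period map, as in Poincar\'e's continuation method. For small $m$, equation (\ref{ode}) then has a unique $T$-periodic solution $y_m$ near $k$, depending smoothly on $m$. Put $\Theta(m)=y_m(0)$. Uniqueness gives $y_m(t)=\Theta(e^{At}m)$, so (\ref{inv}) holds.

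By (\ref{P}), $P=\Theta'(0)$ solves $JP-PA=\kappa I$. This equation has only one solution, because $J$ and $A$ have disjoint spectra, and $D_*^{-1}$ is a solution. Hence $\Theta$ is invertible near $0$ and its inverse is parabolic.
\end{proof}

The coexistence state of (\ref{pp}) has $\tr J=-c\beta\le0$, so undamped oscillations of this form are impossible for it. They do occur for the Rosenzweig-MacArthur kinetics
$$R=\Big(u\Big(1-\frac u\eta\Big)-\frac{uv}{1+u},\ \frac{v(u-\beta)}{1+u}\Big),$$
for which $\det J>0$ and $\tr J>0$ when $\eta>1+2\beta$. For example, let $\Omega$ be the disc $r<r_0$. Let $A\zeta=i\omega\zeta$, and choose $\kappa$ so that the Bessel function $\mathcal J_p$, $p\geq 1$, has $\mathcal J_p'(\sqrt\kappa\,r_0)=0$. Then, for small $\epsilon$,
$$\theta=\Theta\Big(\epsilon\,\mathcal J_p(\sqrt\kappa\,r)\operatorname{Re}\big[\zeta e^{i(\omega t+p\varphi)}\big]\Big)$$
is an exact positive rotating wave of a parabolic system, with zero flux on the whole circle.

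\section{Approach to extinction from arbitrary densities}

Let $Q=[0,\infty)^2$ and $R_i=\theta_ig_i(\theta)$, with $g_i$ smooth and $r_i=g_i(0)$. We assume that, for some $\ell_1,\ell_2,C_0>0$,
\begin{equation}\label{mass}
\ell\cdot R(\theta)\le C_0\,\ell\cdot\theta\quad\text{on }Q .
\end{equation}
By a \emph{global partner} we mean a partner on all of $Q$ of the form
$$\mu_i=\theta_i\delta_i(\theta),\qquad \delta_i\text{ smooth and positive}.$$
In this form an absent species has no flux, and classical solutions stay non-negative. The numbers $d_i=\delta_i(0)$ are the diffusivities at low density. By (\ref{lin}),
$$A=-\operatorname{diag}(a_1,a_2),\qquad a_i=\kappa d_i-r_i .$$

In this section a dot denotes $d/ds$, where $s=-t$. We repeatedly use the following standard fact \cite{Sm}. A linear system with non-negative off-diagonal coefficients and non-negative forcing keeps all components non-negative, and keeps positive components positive.

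\begin{lemma}\label{l1}
Let $d_i>0$ and $a_i>0$. Equation (\ref{inv}) has a smooth solution $\Theta_i=m_ih_i(m)$, with $h_i>0$ and $h_i(0)=1/d_i$, on a connected, relatively open set $W\subset Q$ that contains $0$ and is invariant under $e^{At}$, $t\ge0$. It has the following property. If $\tr\Theta'>0$ on $W$, then $\Theta:W\to Q$ is a diffeomorphism, and its inverse is a parabolic global partner. There is then no other global partner with these $d_i$.
\end{lemma}

\begin{proof}
With $\theta_i=m_ih_i$, equation (\ref{ode}) is implied by
\begin{equation}\label{h}
\frac{dm_i}{dt}=-a_im_i,\qquad \frac{dh_i}{dt}=\big[a_i+g_i(m_1h_1,m_2h_2)\big]h_i-\kappa .
\end{equation}
The equilibrium $m=0$, $h_i=1/d_i$ has eigenvalues $-a_i<0$ and $\kappa d_i>0$. Its local stable manifold is a smooth graph $h=h(m)$. Continue this graph by the backward flow, and let $W$ be the set of $m\in Q$ that are reached. The $h_i$ stay positive, since $\dot h_i=\kappa$ when $h_i=0$. The equation for $h_i$ is linear once $\theta$ is known, so the continuation can end only if $\theta$ becomes unbounded.

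\emph{The map $\Theta$ is proper.} Along $\theta(t)=\Theta(e^{At}m)$, condition (\ref{mass}) gives
$$0\le e^{-C_0t}\,\ell\cdot\theta(t)\le\ell\cdot\Theta(m)-\kappa\int_0^te^{-C_0\tau}\ell\cdot e^{A\tau}m\,d\tau .$$
Suppose that $\Theta(m^j)$ is bounded. Taking $t=1$ shows that $m^j$ is bounded, so we may assume $m^j\to m$. Choose $T$ with $e^{AT}m\in W$. The same inequality bounds $\Theta(e^{At}m^j)$ uniformly for $0\le t\le T$. By continuous dependence, the backward solution from $e^{AT}m$ obeys this bound while it exists. It therefore reaches $m$, and $m\in W$.

\emph{The map $\Theta$ is invertible.} For $2\times2$ matrices, (\ref{P}) implies
$$\frac{d}{ds}\det P=(\tr A-\tr R')\det P+\kappa\tr P .$$
Near $m=0$ we have $\det P>0$. If $\tr P>0$ on $W$, it follows that $\det P>0$ on $W$. Since $\Theta_i$ has the sign of $m_i$, the map $\Theta:W\to Q$ is a local homeomorphism, also along the axes. Being proper, it is a covering of the simply connected set $Q$, and hence a diffeomorphism. The matrix $D=P^{-1}$ has positive trace and determinant, so it is parabolic.

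\emph{Uniqueness.} Let $\tilde\mu$ be another global partner with the same $d_i$, and put $V=R-\kappa\tilde\mu$. The origin is a sink of $V$. Along trajectories of $V$, the variables $(\tilde\mu_i,1/\tilde\delta_i)$ solve (\ref{h}), so near the origin they lie on the stable manifold. Thus $\tilde\mu\circ\Theta=\mathrm{id}$ near $0$. Following (\ref{h}) backward extends this identity to $W$.
\end{proof}

\subsection{Competition and mutualism}

\begin{theorem}\label{t4}
Assume (\ref{mass}). Suppose that $\partial_2g_1$ and $\partial_1g_2$ are both non-positive on $Q$, or both non-negative on $Q$. For all $d_i>0$ with
\begin{equation}\label{sharp}
\kappa d_i>r_i,\qquad i=1,2,
\end{equation}
there is exactly one global partner with $\delta_i(0)=d_i$. It is a diffeomorphism onto $W$, and $D$ has real positive eigenvalues throughout $Q$.

If each $g_i$ is non-positive somewhere on the positive $\theta_i$-axis, then (\ref{sharp}) is also necessary for a parabolic global partner.
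\end{theorem}

\begin{proof}
Write $R_{ij}=\partial_jR_i$, and consider first the competitive case $R_{12},R_{21}\le0$. By (\ref{P}), the second column of $P$ satisfies
\begin{align*}
\dot P_{12}&=-(R_{11}+a_2)P_{12}-R_{12}P_{22},\\
\dot P_{22}&=-R_{21}P_{12}-(R_{22}+a_2)P_{22}+\kappa .
\end{align*}
As $s\to-\infty$, we have $P_{22}\to1/d_2$ and $P_{12}=m_1\partial_2h_1=O(e^{a_1s})$, while $R_{11}\to r_1$ exponentially.

Apply variation of constants to the first equation, starting from time $\sigma$. For fixed $s$, the contribution of $P_{12}(\sigma)$ is $O(e^{(a_1+r_1+a_2)\sigma})$. It vanishes as $\sigma\to-\infty$, because $a_1+r_1=\kappa d_1>0$. Hence $P_{12}\ge0$ and $P_{22}>0$ for all sufficiently negative $s$. The off-diagonal coefficients of the system are non-negative, so these signs persist.

The first column is treated in the same way. In the cooperative case, the argument applies to $-P_{12}$ and $-P_{21}$. In both cases $P_{11},P_{22}>0$ and $P_{12}P_{21}\ge0$. Lemma~\ref{l1} now applies, and the eigenvalues are real.

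For necessity, note that $D$ is triangular on the $\theta_i$-axis, so parabolicity gives $D_{ii}>0$ there. On that axis (\ref{con}) reads $D_{ii}(g_i-\kappa\delta_i)=-a_i\delta_i$. At a point where $g_i\le0$, this forces $a_i>0$.
\end{proof}

Condition (\ref{sharp}) is the analogue for systems of the condition found in \cite{BB} for the logistic equation.

Theorem~\ref{t4} covers $g_i=r_i-b_{i1}\theta_1-b_{i2}\theta_2$, $b_{ii}>0$, in all cases of competition ($b_{12},b_{21}\ge0$). It also covers mutualism ($b_{12},b_{21}<0$) with $b_{12}b_{21}\le b_{11}b_{22}$, where (\ref{mass}) holds with $\ell=(|b_{21}|,|b_{12}|)$. With $\kappa=\lambda_1$ and $\phi_1>0$, the exact solutions that vanish on $\partial\Omega$ are
$$\theta=\Theta\big(\xi_1e^{-a_1t}\phi_1(x),\ \xi_2e^{-a_2t}\phi_1(x)\big),$$
for any $\xi$ such that $\xi\phi_1$ takes values in $W$. If $a_1=a_2$, then $W$ is star-shaped, so the initial densities at the maximum point of $\phi_1$ can be any point of $Q$.

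For these kinetics, substitution in (\ref{h}) gives the Taylor coefficients of $h_i=\sum h_{i,p}\,m_1^{p_1}m_2^{p_2}$:
$$h_{i,0}=\frac1{d_i},\qquad h_{i,p}=\frac1{\kappa d_i+p\cdot a}\sum_{j=1}^2b_{ij}\sum_{p'+p''=p-e_j}h_{j,p'}h_{i,p''} .$$
Let $d=\min d_i$ and $b=\max|b_{ij}|$. The series is majorised by the power series solution of $H=1/d+b(m_1+m_2)H^2/(\kappa d)$. It therefore converges for $|m_1|+|m_2|<\kappa d^2/(4b)$.

There is a closed form when the species compete for one resource, $g_i=r_i-b_1\theta_1-b_2\theta_2$, and $a_1=a_2=a$. The Riccati substitution $\theta_i=X_i/Z$ reduces (\ref{ode}) to the linear system
$$\frac{dZ}{dt}=b_1X_1+b_2X_2,\qquad \frac{dX_i}{dt}=r_iX_i-\kappa m_iZ ,$$
in which $m$ decays like $e^{-at}$. Expanding in homogeneous polynomials of $m$ gives
$$\Theta_i=\kappa m_i\,\frac{\sum_{p\ge0}Z_p/(r_i+(p+1)a)}{\sum_{p\ge0}Z_p},\qquad
Z_p=\frac{(-\kappa/a)^p}{p!}\prod_{l=1}^p\Big(\frac{b_1m_1}{r_1+la}+\frac{b_2m_2}{r_2+la}\Big).$$
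Both series are entire functions of $m$. The formula holds along each ray up to the first zero of the denominator.

\subsection{Predation}

For predation the off-diagonal entries of $R'$ have opposite signs, and the outcome depends on self-limitation. Note that (\ref{pp}) satisfies (\ref{mass}) with $\ell=(1,1)$.

\begin{theorem}\label{t5}
Consider the kinetics (\ref{pp}), with any $\kappa>0$.

(a) If $c>0$, then for every sufficiently large $a$ there is exactly one global partner with $A=-aI$. It is a parabolic diffeomorphism.

(b) If $c=0$, there is no global partner, parabolic or not, for any $A$.
\end{theorem}

\begin{proof}
Rescale $\mu$ so that $\kappa=1$.

(a) Here $d_1=a+\alpha$ and $d_2=a-\beta$. By Lemma~\ref{l1}, it suffices to prove $\tr P>0$ on $W$. Use the coordinates $(u,w)$, where $w=(1+c)u+v$, and make the same linear change in $m$. This alters neither $A$ nor $\tr P$. With $w_0=(1+c)(\alpha+\beta)/c$, we find
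$$-R=\begin{pmatrix}u(w-u-\alpha)\\ cu(w-w_0)+\beta w\end{pmatrix},\qquad
H:=-R'=\begin{pmatrix}w-2u-\alpha&u\\ c(w-w_0)&cu+\beta\end{pmatrix}.$$
Equation (\ref{P}) becomes $\dot P=(H-aI)P+I$. Also $\dot w>0$ for $w\ge w_0$. So a backward trajectory that leaves the triangle $\Delta=\{w\le3w_0\}\cap Q$ never returns.

Let $a>2\max_\Delta\|H\|$. Since $P$ is bounded as $s\to-\infty$,
\begin{equation}\label{Pint}
P(s)=\int_0^\infty e^{-a\tau}(I+HP)(s-\tau)\,d\tau .
\end{equation}
While the trajectory is in $\Delta$, this gives $P=a^{-1}I+O(a^{-2})$, uniformly over all trajectories. So the diagonal entries are positive there for large $a$. Variation of constants from $-\infty$ in $\dot P_{12}=(H_{11}-a)P_{12}+uP_{22}$ then gives $P_{12}\ge0$.

Integrating $\Theta'=P$ along the ray $m(s-\tau)=e^{-a\tau}m(s)$ shows that $w(s-\tau)=e^{-a\tau}w(s)+O(1/a)$. At the time of exit from $\Delta$, equation (\ref{Pint}) therefore yields
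$$P_{21}=\frac ca\int_0^\infty e^{-a\tau}(3w_0e^{-a\tau}-w_0)\,d\tau+O(a^{-3})=\frac{cw_0}{2a^2}+O(a^{-3})>0 .$$
Thus at the exit time $P$ has non-negative entries and a positive diagonal. Afterwards $H$ has non-negative off-diagonal entries, so these signs persist. Hence $\tr P>0$.

(b) Suppose that a global partner exists. We show that two trajectories of the smooth planar field $\mu-R$ must cross. Put $a=a_2=d_2+\beta$, and now let $w=u+v$. Along these trajectories, $m=\mu(u,v)$ satisfies $\dot m_i=a_im_i$, and
\begin{gather*}
\dot u=m_1+u(v-\alpha),\qquad \dot v=m_2-v(u-\beta),\qquad \dot w=m_1+m_2+\beta v-\alpha u,\\
\dot\delta_1=\delta_1(d_1-v-\delta_1),\qquad \dot\delta_2=\delta_2(d_2+u-\delta_2).
\end{gather*}
The equation for $w$ shows that trajectories exist for all $s\ge0$.

\emph{Step 1: passage along the predator axis.} Start at $(\epsilon,1)$, where $0<\epsilon\le1/2$. Let $T$ be the first time at which $u=1$. Constants below are independent of $\epsilon$.

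On $[0,T]$ the last two equations bound $\delta_1$ and $\delta_2$ from above. Hence $m_1=O(1)$ and $v=m_2/\delta_2\ge c_0e^{as}$ with $c_0>0$. In particular $T$ is finite. By continuous dependence, $T\to\infty$ as $\epsilon\to0$.

On $[0,T]$ we have $\dot w=\beta w+m_2+O(1)$. Therefore
$$w(T)=\Lambda+O(e^{\beta T}),\qquad \Lambda:=m_2(T)/d_2\asymp e^{aT},$$
and $w(T)/\Lambda\to1$ because $a>\beta$. For small $\epsilon$ we have $\dot u(T)>0$. So $\Lambda$ is continuous in $\epsilon$ and takes all large values.

Move the origin of time to $T$. For every large $\Lambda$ we then have a trajectory $\theta^\Lambda(s)$ with
$$u(0)=1,\qquad w(0)/\Lambda\to1,\qquad m_1(0)=O(1),\qquad m_2=d_2\Lambda e^{as}.$$

\emph{Step 2: the limit $\Lambda\to\infty$.} Fix an interval $[0,S]$. The equation for $w$ gives $2c_1\Lambda\le w\le C\Lambda$ there, with $c_1>0$. Hence $\dot u\ge u(c_1\Lambda-u)$ for large $\Lambda$, and
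\begin{equation}\label{ubig}
u\ge c_1\Lambda/2\qquad\text{for }\ \frac{\ln(c_1\Lambda)}{c_1\Lambda}\le s\le S .
\end{equation}
In this range $\dot v\le C\Lambda-c_1\Lambda v/4$. Consequently $v=O(1)$ on compact subsets of $(0,S]$, and $\int_0^Sv\,ds=o(\Lambda)$.

Since $\dot w=-\alpha w+m_2+m_1+(\alpha+\beta)v$, it follows that, uniformly on $[0,S]$,
$$\frac w\Lambda\to X(s)=\frac{d_2e^{as}+(\alpha+\beta)e^{-\alpha s}}{a+\alpha}.$$
On compact subsets of $(0,S]$ we now have $\dot v=\Lambda[d_2e^{as}-(X+o(1))v]$. Hence, uniformly on such subsets,
$$v\to Y(s)=\frac{d_2e^{as}}{X(s)}=\frac{d_2(a+\alpha)}{d_2+(\alpha+\beta)e^{-(a+\alpha)s}} .$$
The function $Y$ is strictly increasing and stays below $a+\alpha$. Also $X(0)=1$ and $X\to\infty$.

\emph{Step 3: the crossing.} Choose $0<s_0<s_1<s_2=S$ such that $X(s_1)=3/2$, $X(s_2)=5/2$ and $|X-1|<1/8$ on $[0,s_0]$. Choose $Y_*$ strictly between $Y(s_0)$ and $Y(s_1)$. In the plane of $(w/\Lambda,v)$, consider the rectangle
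$$[13/8,\,19/8]\times[Y_*,\,a+\alpha+1].$$
For large $\Lambda$, the arc $\theta^\Lambda([s_1,s_2])$ crosses it from left to right. The arc $\theta^{2\Lambda}([0,s_0])$ crosses it from top to bottom, because it falls from $v\sim2\Lambda$ to $v=Y(s_0)+o(1)$ with abscissa close to $2X$.

So $\theta^\Lambda(s)=\theta^{2\Lambda}(s')$ for some $s\in[s_1,s_2]$ and $s'\in[0,s_0]$. Uniqueness of trajectories gives $\theta^\Lambda(s-s')=\theta^{2\Lambda}(0)$. The right side has $u=1$. The left side has $u\ge c_1\Lambda/2$ by (\ref{ubig}), since $s-s'\ge s_1-s_0$. This is a contradiction.
\end{proof}

On bounded parts of $Q$, a partner of the form $\mu_i=\theta_i\delta_i$ exists even for $c=0$. To see this, take $k=0$ and $D_*$ diagonal in Corollary~\ref{c1}(a). Each iterate (\ref{iter}) then has vanishing $i$th component on $z_i=0$, and $D_{ii}>0$ for large $\kappa$. Part (b) shows that, within this form, the restriction to bounded sets cannot be dropped.

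\section{Conclusion}

Conditional integrability does not restrict the kinetics. Every smooth reaction vector with an equilibrium has a parabolic partner on any bounded range of densities, and (\ref{iter}) constructs it with an explicit error bound. The resulting exact solutions meet standard conditions on the whole boundary, in any space dimension. For two species, the trace of the reaction Jacobian decides whether they can be time-periodic. On the whole quadrant, partners exist for competition, for mutualism satisfying (\ref{mass}) and for logistic predation, but not for classical predation.

Some limitations remain. In general the partner is given by an iteration or a series, and not by elementary functions. The periodic solutions of Section 3 are constructed only for small amplitudes. Theorem~\ref{t2} describes global solutions of the initial-value problem but does not assert their existence. Finally, Lemma~\ref{l1} relies on a determinant identity that is special to two components, and we do not know whether Theorem~\ref{t4} holds for three or more competitors.

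\begin{thebibliography}{99}
\bibitem{BC} G. W. Bluman and J. D. Cole, The general similarity solution of the heat equation, J. Math. Mech. 18 (1969), 1025--1042.
\bibitem{BB} P. Broadbridge and B. H. Bradshaw-Hajek, Exact solutions for logistic reaction-diffusion in biology, arXiv:1602.07370.
\bibitem{BBT} P. Broadbridge, B. H. Bradshaw-Hajek and D. Triadis, Exact nonclassical symmetry solutions of Arrhenius reaction-diffusion, Proc. R. Soc. A 471 (2015); arXiv:1508.05899.
\bibitem{BCG} P. Broadbridge, R. Cherniha and J. Goard, Exact nonclassical symmetry solutions of Lotka-Volterra type population systems, European J. Appl. Math. 34 (2023); arXiv:2403.02644.
\bibitem{CD} R. Cherniha and V. Davydovych, Construction and application of exact solutions of the diffusive Lotka-Volterra system: a review and new results, arXiv:2209.08863.
\bibitem{CDK} R. Cherniha, V. Davydovych and J. R. King, The Shigesada-Kawasaki-Teramoto model: conditional symmetries, exact solutions and their properties, arXiv:2402.19050.
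\bibitem{CK} R. Cherniha and G. Kriukova, A reaction-diffusion system with nonconstant diffusion coefficients: exact and numerical solutions, arXiv:2608.11172.
\bibitem{Ch} C. Chicone, Ordinary Differential Equations with Applications, 2nd ed., Springer, 2006.
\bibitem{GB} J. Goard and P. Broadbridge, Nonclassical symmetry analysis of nonlinear reaction-diffusion equations in two spatial dimensions, Nonlinear Anal. 26 (1996), 735--754.
\bibitem{IB} A. Isidori and C. I. Byrnes, Output regulation of nonlinear systems, IEEE Trans. Automat. Control 35 (1990), 131--140.
\bibitem{KK} N. Kazantzis and C. Kravaris, Nonlinear observer design using Lyapunov's auxiliary theorem, Systems Control Lett. 34 (1998), 241--247.
\bibitem{Sm} H. L. Smith, Monotone Dynamical Systems, American Mathematical Society, 1995.
\end{thebibliography}

\end{document}
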